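# Local Little M-theory

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine when $T$-parity is compatible with flavor symmetry and with locality in a linear moose, for any bulk electroweak group and any number of sites. A standard model multiplet can be the only massless state of its flavor sector if and only if it is a difference of restrictions of bulk representations. For a doublet, this can hold for all values of the Goldstone fields if and only if $SU(2)_L$ has a component in a separate bulk $SU(2)$. A $T$-odd triplet scalar is then unavoidable. Using these results, we construct a strictly local version of little M-theory. It has exact $T$-parity, minimal flavor violation, anomaly cancellation on every site, and a holographic limit. Its one-loop potential is finite and has an adjustable quartic, and the light vectors that cut off the Higgs mass do not enter the tree-level $S$ parameter. The original $Sp(4)/SO(4)$ moose is a limit of one of its two branches.

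## 1. Motivation

The LHC has found a light Higgs boson and none of its expected partners. A composite Higgs must therefore coexist with accurate electroweak and flavor data. A useful framework should cover many models, protect those observables by symmetry, and allow the Higgs potential to be calculated.

Little M-theory, proposed by Cheng, Thaler and Wang [1], is a three-site moose that interpolates between simple group and minimal moose models, with or without $T$-parity [2]. It combines $T$-parity with minimal flavor violation by giving up locality in theory space. One $U(1)$ is shared by the end sites, and some fermions belong to no site. As a result it has no holographic limit, and its Higgs potential is divergent and is supplied by hand. Gluon partners can be added only by ignoring anomalies. Its authors suggest that the conflict among parity, flavor and locality, seen also in [3], is generic.

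Later work has addressed parts of this problem. Pappadopulo and Vichi [4] showed that the fermion sector of the usual littlest Higgs with $T$-parity is flawed. They repaired it with an extra $SU(2)\times U(1)$ link, which brings a $T$-odd triplet scalar, and Ref. [5] makes a similar enlargement. The potentials of these models diverge logarithmically. An anomaly-free linear completion was given in [6]. Warped spaces with a reflection symmetry were studied in [7], where flavor remained a difficulty. Finite potentials are familiar from models without $T$-parity [8, 9], but in the standard ones the vectors that cut off the potential also generate $S$.

Here we replace case-by-case constructions with two necessary and sufficient conditions. The first shows that the conflict found in [1] cannot be removed with the fermion charges used there, and identifies the charges that remove it. The second shows that a triplet like that of [4] is required for every choice of bulk group, if the light generations are to decouple from the Goldstone bosons. We then build a model with none of the defects listed above. As far as we know, both conditions are new, and no earlier model combines $T$-parity and minimal flavor violation with locality and a finite potential.

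Several ingredients are borrowed. Mirror fermions on a third site come from [2], and the extra $SU(2)$ link from [4]. The Yukawa messengers follow [10], with the flavor assignment of [11]. The triplet–singlet mechanism for the quartic is due to [12]. Our counting formula is a finite-dimensional form of the Lefschetz fixed point formula [13].

Section 2 gives the general results and Section 3 the model. Section 4 treats precision constraints and limits, Section 5 comments on signals, and Section 6 concludes. The appendices contain the longer derivations.

## 2. $T$-parity and Local Mooses

Consider a chain of $2N+1$ sites. The two ends gauge the standard model group $H$, and the interior sites gauge

$$G=SU(3)\times G'\times U(1)_X .$$

Here $G'$ is any compact, simply connected, semisimple group. It contains $SU(2)_L$, and hypercharge is $X$ plus a generator of $G'$. The links take values in $G$ and point away from the center. Their physical content is the Wilson line $U$ from one end to the other.

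We call the theory *local* if every fermion fills a representation of the gauge group of one site, and mass terms connect only equal or adjacent sites. Let $R$ be the reflection of the chain, and let $\Omega=e^{2\pi iT^3}\in SU(2)_L$. As in [1, 2], $T$-parity is $T=R\,\Omega$. Since $R$ sends $U\to U^{-1}$, Goldstone doublets are $T$-even, while singlets and triplets are $T$-odd.

### 2.1 Counting at the Central Site

Collect the fermions of a given charge under a global $U(1)$, such as a flavor symmetry. In a constant link background their mass matrix is a map $\mathcal M:V_L\to V_R$. Suppose a unitary symmetry $\gamma$ commutes with $\mathcal M$. Massive states then pair up with equal eigenvalues of $\gamma$, so

$$\operatorname{tr}_{\ker\mathcal M}\gamma-\operatorname{tr}_{\ker\mathcal M^\dagger}\gamma=\operatorname{tr}_{V_L}\gamma-\operatorname{tr}_{V_R}\gamma . \tag{2.1}$$

Let $\gamma$ be $R$ times a gauge transformation that equals $g$ on the central site. All other sites are permuted and drop out of the trace, leaving

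$$\operatorname{tr}_{\ker\mathcal M}\gamma-\operatorname{tr}_{\ker\mathcal M^\dagger}\gamma=\chi_w(g). \tag{2.2}$$

Here $w$ is the sum of the central multiplets, each signed by its chirality times its $R$-parity. It is a *virtual representation* of $G$, meaning a difference of two representations, and $\chi_w$ is its character. No mass parameter enters the right side.

### 2.2 Flavor Symmetry

Minimal flavor violation requires each multiplet $\psi=q,u,d,\ell,e$ to have its own flavor symmetry when the Yukawa couplings are switched off. We say that $\psi$ is *realized* if there is a local, $R$-symmetric sector with its own $U(1)$ whose only massless state at $U=1$ is a $T$-even $\psi$. Three copies of such a sector have the symmetry $U(3)_\psi$.

> **I.** *A multiplet $\psi$ can be realized if and only if it is the restriction to $H$ of a virtual representation of $G$.*

Necessity follows from (2.2) with $g\in H$, because the left side is then $\pm\chi_\psi(g)$.

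For sufficiency, suppose $W_1|_H=\psi\oplus E$ and $W_2|_H=E$. Let $\eta$ be the $R$-parity that makes $\psi$ $T$-even. On the center of a three-site chain, place $W_1$ and $W_2$ with the chirality of $\psi$ and with parities $\eta$ and $-\eta$. On the ends place copies $E_\pm$ of $E$ with the opposite chirality, with $R:E_\pm\to\eta E_\mp$. If $P$ projects $W_1$ onto $E$, the coupling

$$m\sum_\pm \bar E_\pm\left(P\,\Sigma_\pm W_1\pm\Sigma_\pm W_2\right)+\text{h.c.} \tag{2.3}$$

is local and symmetric. At $\Sigma_\pm=1$ it gives mass to everything except $\psi$. Section 4.3 extends the construction to longer chains.

Now take $G'=Sp(4)$ with $Y=T^3_R+X$. Write its torus as $\mathrm{diag}(l,l^{-1},r,r^{-1})$. Characters are invariant under $l\leftrightarrow r$ and under $r\to r^{-1}$.

Suppose all central quarks have $X=1/6$, as in [1] without its floating fermions. Consider a charge sector whose massless states are $n_q$, $n_u$ and $n_d$ copies of the $T$-even $q_L$, $u_R$ and $d_R$. Apart from a common factor, (2.2) reads

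$$\chi_w=-n_q(l+l^{-1})-n_u\,r-n_d\,r^{-1}.$$

Invariance forces $n_q=n_u=n_d$. Thus any $U(1)$ that forbids a quark mass leaves additional massless fermions. If a spurion $\delta\mathcal M$ breaks that $U(1)$, their masses are at most $\|\delta\mathcal M\|$. This proves the conflict noticed in [1], for any number of sites and any $Sp(4)$ representations.

The conflict disappears when $X$ may differ among the central fields, since

$$q=\left(\mathbf 4_{1/6}-\mathbf 1_{2/3}-\mathbf 1_{-1/3}\right)\big|_H,\qquad u=\mathbf 1_{2/3},\qquad d=\mathbf 1_{-1/3}. \tag{2.4}$$

Spinors are essential here. Tensor characters obey $\chi(l,i)=\chi(-l,-i)=\chi(-l,i)$, whereas the character of a doublet is odd in $l$. Central quarks in the $\mathbf 1,\mathbf 5,\mathbf{10},\mathbf{14}$ alone cannot give the standard model spectrum, even without flavor symmetry.

### 2.3 The Need for a Triplet

Every generation has heavy partners. If their masses depend on $U$, they all contribute to the Goldstone potential, however small the Yukawa couplings are. We would like to remove this dependence.

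> **II.** *A doublet can be realized with no additional massless fermion at any value of $U$ if and only if $G'$ has an $SU(2)$ factor onto which $SU(2)_L$ projects nontrivially.*

If such a factor exists, its doublet with $X=Y$ can be placed on the central site, and the spectrum does not involve $U$. The converse is proved in Appendix A by applying (2.2) to backgrounds with $U^2=1$.

For the Higgs to be a Goldstone boson, $SU(2)_L$ must also project nontrivially onto a factor of rank at least two. The adjoint of $G'$ then contains at least two triplets, and only one is eaten. *Light generations whose spectrum is independent of the Goldstone fields therefore require a $T$-odd triplet pseudo-Goldstone boson.* No choice of group or representations avoids it.

## 3. The $Sp(4)\times SU(2)$ Little M-theory

We now construct a model with five properties: (1) locality, (2) anomaly cancellation on each site, (3) exact $T$-parity with minimal flavor violation, (4) custodial symmetry, and (5) a finite one-loop potential. Statement II tells us to add one $SU(2)$ to the bulk group of [1].

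### 3.1 Gauge/Higgs Sector

The moose is

$$H_-\ \xleftarrow{\ \ \Sigma_-\ \ }\ \ SU(3)\times Sp(4)\times SU(2)_s\times U(1)_X\ \ \xrightarrow{\ \ \Sigma_+\ \ }\ H_+ . \tag{3.1}$$

The unbroken generators are $T_L^a+T_s^a$ and $Y=T_R^3+X$, and $T$ acts as $\Sigma_\pm\to\Omega\Sigma_\mp\Omega$. The electroweak couplings on the ends are $g_e$ and $g_e'$. The central factors $Sp(4)$, $SU(2)_s$ and $U(1)_X$ have couplings $g_i$ and link decay constants $f_i$, with $i=m,s,X$ and $f_m\equiv f$. Each $Sp(4)$ link has kinetic term $f^2\operatorname{tr}|D\Sigma_\pm|^2$ with $\operatorname{tr}T^aT^b=\delta^{ab}/2$. The other factors are normalized to give vector mass terms of the same form. Then

$$\frac1{g^2}=\frac2{g_e^2}+\frac1{g_m^2}+\frac1{g_s^2},\qquad \frac1{g'^2}=\frac2{g_e'^2}+\frac1{g_m^2}+\frac1{g_X^2}.$$

We define $M_i^2=2g_i^2f_i^2$. The $T$-odd $W$ partner has mass squared $M_o^2=g_e^2(f^2+f_s^2)$. Parity can be broken by giving the two halves different parameters.

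We choose a gauge in which $U=\Sigma_+\Sigma_-^{-1}$ lies in $Sp(4)$. It contains the Higgs doublet, the $T$-odd singlets $\phi^{\pm},\phi^0$ of [1], and the $T$-odd triplet. Along the Higgs direction,

$$U=\exp\left[\frac{i\theta}{2}\begin{pmatrix}0&1\\1&0\end{pmatrix}\right],\qquad \theta=\frac hf,\qquad v=2f\sin\frac\theta2 ,$$

where the entries are $2\times2$ blocks. In the $\mathbf 5$ this is a rotation by $\theta$.

### 3.2 Fermion Sector

Each end carries three standard model generations $\psi_\pm$. The center carries three mirror generations $\psi_m$, which are $Sp(4)$ singlets with isospin in $SU(2)_s$ and $X=Y$. They are joined by

$$\frac{\mu_\psi}{\sqrt2}\,\bar\psi_m\left(\Sigma_+^{-1}\psi_+-\Sigma_-^{-1}\psi_-\right)+\text{h.c.},\qquad T:\ \psi_\pm\to\psi_\mp,\quad\psi_m\to-\psi_m . \tag{3.2}$$

The even combinations are massless, and the odd ones have flavor-universal masses $\mu_\psi$. The $Sp(4)$ links do not appear.

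All remaining fermions will be Dirac multiplets on a single site. Each site is therefore free of perturbative and global gauge anomalies, including those of its own $SU(3)$. No Wess–Zumino term is needed, so the parity violation discussed in [14] is not forced on us.

For the up-type Yukawa couplings, add two central Dirac color triplets $A_\pm$ in the $\mathbf 5_{2/3}$, each a triplet of $U(3)_u$:

$$-\mathcal L=\sum_\pm\left[M\bar A_{\pm L}A_{\pm R}+\bar q_\pm\Delta_LP_q\Sigma_\pm A_{\pm R}\pm\Delta_R\,\bar A_{\pm L}\Sigma_\mp^{-1}e_5\,u_\mp\right]+\text{h.c.} \tag{3.3}$$

Here $e_5$ is the $SO(4)$-invariant direction and $P_q$ projects on the doublet with $Y=1/6$. Parity acts as $A_\pm\to-\Omega A_\mp$. Down quarks and charged leptons are treated in the same way with $X=-1/3$ and $X=-1$. We omit neutrino masses.

The parameters $M$ and $\Delta_R$ are flavor-universal, so the three matrices $\Delta_L$ are the only flavor spurions. At $\Delta_L=0$ each messenger touches one end only, and the spectrum is still independent of $U$. Integrating out the messengers gives

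$$Y_u=\frac{s_u}{f}Z_q^{-1/2}\Delta_L^u,\qquad Z_q=1+\sum_{k=u,d}\frac{\Delta_L^k\Delta_L^{k\dagger}}{M_k^2},\qquad s_u=\frac{\Delta_R^u}{\sqrt{M_u^2+(\Delta_R^u)^2}}, \tag{3.4}$$

and similarly for the other species. These relations are inverted by

$$Z_q^{-1}=1-f^2\sum_k \frac{Y_kY_k^\dagger}{s_k^2M_k^2}.$$

Any Yukawa matrices that make this expression positive can be obtained, and no partner mass is tied to a small Yukawa coupling.

Two colorless sectors complete the model. Each has Dirac fermions $\chi_\pm$ on the ends and $C_1,C_2$ on the center, with

$$-\mathcal L=m\sum_\pm\bar\chi_\pm\chi_\pm+\sum_{k=1,2}m_k\bar C_kC_k+\Big[\Delta\sum_\pm\bar\chi_{\pm L}P_\pm\Sigma_\pm(C_1\pm C_2)_R+\text{h.c.}\Big] \tag{3.5}$$

and $m_1\ne m_2$. The two sectors have independent parameters.

In the *quartic sector*, the $C_k$ are in the $\mathbf{14}_0$. The map $P_+$ projects on the $(\mathbf 3,\mathbf 3)$ of $SO(4)$ and $P_-$ on the singlet. We include a second copy with the ends exchanged.

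In the *mass sector*, the $C_k$ are in the $\mathbf 4_{-1/2}$, and both $P_\pm$ select its neutral third component. We add two central gauge singlets $C_k'$ of masses $m_k$, coupled by $\sqrt2\,\Delta\,\bar\chi_{\pm L}(\pm C_1'+C_2')_R$. Under $R$, the fields $\chi_\pm$ are exchanged and $C_2,C_1'$ are odd.

### 3.3 Higgs Potential

Let $x$ be the squared Euclidean momentum. Define $\Pi_h=\frac{v^2}{4}\frac{M_m^2}{x+M_m^2}$ and

$$\Pi_W^e=\frac{2x}{g_e^2}+\sum_{i=m,s}\frac{2f_i^2\,x}{x+M_i^2},\qquad \Pi_W^o=\frac{2}{g_e^2}\,(x+M_o^2). \tag{3.6}$$

The functions $\Pi_B^{e,o}$ follow from the replacements $g_e\to g_e'$ and $s\to X$. Appendix B gives the Landau gauge one-loop potential along the Higgs direction. The gauge contribution is

$$V_g=\frac3{32\pi^2}\int_0^\infty\! x\,dx\,\ln\left[\Big(1+\frac{\Pi_h}{\Pi_W^e}\Big)^2\Big(1+\frac{\Pi_h}{\Pi_W^e}+\frac{\Pi_h}{\Pi_B^e}\Big)\Big(1-\frac{\Pi_h}{\Pi_W^o}\Big)^2\Big(1-\frac{\Pi_h}{\Pi_W^o}-\frac{\Pi_h}{\Pi_B^o}\Big)\right]. \tag{3.7}$$

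The top contribution, with the smaller Yukawa couplings set to zero, is

$$V_t=-\frac3{8\pi^2}\int_0^\infty\! x\,dx\,\ln\left[\Big(1+\frac{\mathfrak m^2}{xZ_LZ_R}\Big)\Big(1+\frac{x\,\mathfrak m^2}{(xZ_L+\mu_q^2)(xZ_R+\mu_u^2)}\Big)\right], \tag{3.8}$$

$$Z_{L,R}=1+\frac{\Delta_{L,R}^2}{x+M^2},\qquad \mathfrak m=\frac{\Delta_L\Delta_RM\sin\theta}{\sqrt2\,(x+M^2)} .$$

The quartic and mass sectors give

$$V_4=-\frac1{4\pi^2}\int_0^\infty\! x\,dx\,\ln\Big(1-\tfrac{15}{16}\,u_1^2\sin^4\theta\Big),\qquad V_2=-\frac1{8\pi^2}\int_0^\infty\! x\,dx\,\ln\Big(1-u_3^2\,|2-U_{33}|^2\Big), \tag{3.9}$$

where $U_{33}$ is taken in the $\mathbf 4$ and

$$u_n=\frac{\Delta^2x\left[(x+m_1^2)^{-1}-(x+m_2^2)^{-1}\right]}{x+m^2+n\Delta^2x\left[(x+m_1^2)^{-1}+(x+m_2^2)^{-1}\right]} .$$

Every logarithm falls at least as fast as $x^{-3}$, so the potential is finite, including its hypercharge part. The term $V_4$ contains no Higgs mass. It adds to the quartic $\lambda h^4/4$ the amount

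$$\delta\lambda=\frac{15}{16\pi^2f^4}\int_0^\infty x\,u_1^2\,dx , \tag{3.10}$$

which can take any positive value.

Suppose the gauge and Yukawa loops together give a negative Higgs mass squared, as they do for sufficiently heavy top partners. Appendix C shows that the scale of the mass sector can then be chosen to give a strict local minimum with $0<v\ll f$. This minimum preserves $T$ and electric charge, and all six odd scalars have positive mass squared. Up to terms of order $(v^4/f^2)\ln(f/v)$,

$$m_h^2=2v^2\left[\lambda_0+\delta\lambda+c\left(\ln\frac{f^2}{v^2}-\frac32\right)\right],\qquad c=\frac3{16\pi^2}\left[y_t^4-\frac{2g^4+(g^2+g'^2)^2}{16}\right]. \tag{3.11}$$

The constant $\lambda_0$ is fixed by expanding $V_g+V_t+V_2$. The Higgs mass can thus be raised without raising the top partner masses.

## 4. Exploring the Parameter Space

### 4.1 Precision Constraints and the Minimal Moose Limit

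Neglect the light Yukawa couplings. The light left-handed fermions then live entirely on the ends, and pairs of them couple only to the even combination of the end gauge fields. The right-handed fermions have weight $s_k^2$ on the center. They have no diagonal coupling to the $Sp(4)$ vectors there, since $e_5^TT^ae_5=0$ in any frame. Their only non-universal effects come from heavy gluon and $U(1)_X$ exchange. These are suppressed by the color and $U(1)_X$ decay constants, which are independent of $f$.

All other tree-level effects are oblique and follow from (B.2). In the conventions of [15], at leading order in $v^2/f^2$,

$$\hat S=\frac{m_W^2}{M_m^2},\qquad \hat T=0,\qquad W=\sum_{i=m,s}\frac{g^2m_W^2}{g_i^2M_i^2},\qquad Y=\sum_{i=m,X}\frac{g'^2m_W^2}{g_i^2M_i^2}. \tag{4.1}$$

They vanish in the minimal moose limit $g_i\to\infty$.

Since the potential is finite, we can say how much $T$-parity gains. Use $\Pi_W^e\ge2x/g_e^2$ in (3.7), and define $L(a,b)=ab\ln(a/b)/(a-b)$. The $SU(2)$ contribution to the Higgs mass parameter obeys

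$$\delta m^2=\frac9{64\pi^2}\int_0^\infty\!\frac{M_m^2\,x\,dx}{x+M_m^2}\left(\frac1{\Pi_W^e}-\frac1{\Pi_W^o}\right)\le\frac{9g_e^2}{128\pi^2}\,L(M_m^2,M_o^2).$$

With $\rho=M_m^2/M_o^2$ this becomes

$$\hat S\,\delta m^2\le\frac{9g^2m_W^2}{64\pi^2}\cdot\frac{g_e^2}{2g^2}\,\frac{\ln\rho}{\rho-1}. \tag{4.2}$$

Compare the standard calculable model, in which one vector and one axial resonance saturate both Weinberg sum rules [9]. To leading order in $g^2$ it has

$$\hat S=m_W^2\,(m_V^{-2}+m_A^{-2}),\qquad \delta m^2=\frac{9g^2}{64\pi^2}L(m_A^2,m_V^2).$$

The factor multiplying $9g^2m_W^2/64\pi^2$ is then $(\rho+1)\ln\rho/(\rho-1)$ with $\rho=m_A^2/m_V^2$, which is never less than $2$. In (4.2) the factor tends to zero at large $\rho$. For $g=0.65$, $g_m=g_s=4$ and $f_s=f$, we have $g_e^2\simeq0.89$ and $\rho\simeq18$. The factor is then $0.18$, about eleven times below the minimum of the standard model of resonances.

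### 4.2 The Original Moose and the Simple Group Limit

Equation (2.4) gives a second branch, in which the light doublets are $Sp(4)$ spinors. We use left-handed fields here. For each generation the center carries

$$Q=(\mathbf 3,\mathbf 4)_{1/6},\qquad n_t^c,\,u^c=(\bar{\mathbf 3},\mathbf 1)_{-2/3},\qquad n_b^c,\,d^c=(\bar{\mathbf 3},\mathbf 1)_{1/3}.$$

The leptons similarly form a $\mathbf 4_{-1/2}$, two singlets with $X=0$, and two with $X=1$. The ends carry vector-like singlets. For the up sector,

$$-\mathcal L=\sum_\pm\left[t_\pm^c\big(\beta f\,(\Sigma_\pm Q)_3+F\,t_\pm\big)+t_\pm\big(\Lambda\,n_t^c\pm K\,u^c\big)\right]+\text{h.c.}, \tag{4.3}$$

with the color and $U(1)_X$ links implicit.

Under $T$, the end fields are exchanged with a minus sign, $Q_3$ and $n_t^c$ are odd, and $u^c$ is even. At $U=1$ the odd mass matrix has determinant of magnitude $2\beta f\Lambda$, and the heavy even state has mass $\sqrt{F^2+2K^2}$. The partners therefore stay heavy as the flavor spurion $K$ goes to zero.

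The ends are vector-like. On the center, the anomalies are proportional to

$$SU(3)^3:\ 4-2-2,\qquad SU(3)^2X:\ \tfrac46-\tfrac43+\tfrac23,\qquad Sp(4)^2X:\ \tfrac36-\tfrac12,$$

$$X:\ 3\left(\tfrac46-\tfrac43+\tfrac23\right)-2+2,\qquad X^3:\ 3\left(\tfrac1{54}-\tfrac{16}{27}+\tfrac2{27}\right)-\tfrac12+2 .$$

All vanish, and the number of spinors is even.

Now send $f_s\to0$, which decouples $SU(2)_s$ and the triplet. Send the color and $U(1)_X$ decay constants to infinity, which leaves one $SU(3)$ and the shared $U(1)$ of [1]. Finally, $\Lambda\to\infty$ removes $n_t^c$ and $t_++t_-$. The remaining fields $(t_+-t_-)/\sqrt2$ and $u^c$ are exactly the floating fermions of [1], with their see-saw couplings.

The vector-like end doublets of [1] are already local. Its non-local Yukawa terms arise from exchanging heavy central Dirac spinors. We thus recover that model apart from its scalar potential, and $g_e\to\infty$ gives its simple group limit.

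This branch pays the price identified in statement II. Partners in every generation become massless at $U=-1$, so they all affect the Higgs potential. The three-site results of Sections 3.3 and 4.1 apply to the first branch only.

### 4.3 The Holographic Limit

Any link can be subdivided. A coupling across it has the form $\bar a\,J\,\Sigma\,b$, where $b$ is a complete $G$ multiplet on the inner site and $J$ is constant. Insert a new $G$ site, write $\Sigma=\Sigma'\Sigma''$, and add a Dirac multiplet $(\xi,\xi')$ in the representation of $b$. Replace the coupling by

$$\bar a\,J\,\Sigma'\xi+\tau\,\bar\xi'\,(\xi-\Sigma''b).$$

Eliminating the new fields at zero momentum returns the original term, so the massless spectrum is unchanged in every background. When both halves are treated alike, locality, $T$-parity, flavor symmetry and anomaly cancellation are preserved too.

Repeating this step gives the deconstruction [16] of a five-dimensional $G$ gauge theory with any reflection-symmetric profile of couplings. The group is broken to $H$ at both boundaries, the former central fermions sit on a brane at the midpoint, and the Higgs is a mode of $A_5$. We treat the geometry as fixed; its gravitational stability is a separate question [7].

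With five or more sites, the one-loop potential is finite on both branches. Its divergences involve only $\operatorname{tr}\mathcal M^\dagger\mathcal M$, $\operatorname{tr}(\mathcal M^\dagger\mathcal M)^2$ and their vector analogs. These are sums over closed walks of at most four steps. No such walk visits both ends, so $U$ can be gauged away from each.

## 5. Comments on Collider Phenomenology

On the first branch, the light generations have nearly degenerate $T$-odd partners, which give jets, leptons and missing energy. The messengers provide top partners of both parities, so single and pair production can occur together. There is also one heavy gluon of each parity.

With $\xi=v^2/4f^2$, and neglecting mixing with heavy states, the Higgs couplings to vectors and fermions are rescaled by $\sqrt{1-\xi}$ and $(1-2\xi)/\sqrt{1-\xi}$. The $T$-odd triplet distinguishes this branch from the model of [1]. The sectors (3.5) conserve their own fermion numbers and so contain stable states. We have not studied their cosmology, and we have not performed a fit or a collider simulation.

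## 6. Outlook

The compatibility of $T$-parity, flavor and locality is decided by the representations on one site. Allowing their $U(1)_X$ charges to differ removes the obstruction met in [1]. Decoupling the light generations from the Goldstone fields takes one more $SU(2)$, and hence a triplet scalar. With both changes, little M-theory becomes local and its one-loop potential becomes calculable.

Some questions remain. The hierarchy $v\ll f$ still needs a cancellation in the Higgs mass parameter, and we have established only local stability of the vacuum. Our classification covers parities that are a reflection times a gauge transformation. Equation (2.2) also holds when the reflection is combined with an outer automorphism, and it would be useful to classify that case.

## A. Proof of Statement II

Suppose a doublet $\psi$ is realized with no additional massless fermion in any background. Choose a maximal torus of $G'$ containing $T^3$ and $Y-X$. Let $\mathcal E$ be its subgroup of elements with $\epsilon^2=1$.

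For $\epsilon\in\mathcal E$, set the link just left of the center equal to $\epsilon$ and all other links to $1$. Reflection moves $\epsilon$ to the right link, and a central gauge transformation by $\epsilon$ moves it back. Their product $\gamma_\epsilon$ is thus a symmetry of this background. It squares to one and commutes with color and with $t=e^{2i\varphi T^3}$.

Applied to $t$ and color alone, (2.1) is independent of the background. Since there are no additional massless states, the massless space has the chirality and weights of $\psi$. The operator $\gamma_\epsilon$ acts by a sign on each of its two isospin components.

Keep only the part of $w$ in the color representation of $\psi$, and strip off that factor. After an overall choice of sign, (2.2) gives

$$\chi_w(t\epsilon)=\sigma_1(\epsilon)\,e^{i\varphi}+\sigma_2(\epsilon)\,e^{-i\varphi},\qquad \sigma_i(\epsilon)=\pm1,\qquad\sigma_i(1)=1 . \tag{A.1}$$

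As a Fourier coefficient of $\chi_w$, each $\sigma_i$ is a virtual character of $\mathcal E$. It has norm one and equals $1$ at the identity, so it is a homomorphism. Setting $\varphi=\pi$ and $\epsilon=1$ shows that $\sigma_i(\Omega)=-1$.

Because $G'$ is simply connected, $\mathcal E$ is generated by the central elements $z_\alpha$ of the $SU(2)$ subgroups of the simple roots. The difference $\chi_w(1)-\chi_w(z_\alpha)$ is twice the virtual dimension of the half-integer spin part of $w$ under that $SU(2)$. It is therefore divisible by four, which forces $\sigma_1(z_\alpha)=\sigma_2(z_\alpha)$. Hence $\chi_w=2\sigma$ on $\mathcal E$, where $\sigma$ is a Weyl-invariant homomorphism.

We claim that $\sigma(z_\alpha)=1$ whenever $\alpha$ has a neighbor $\beta$ in the Dynkin diagram. There are two cases.

If $\langle\alpha,\beta^\vee\rangle$ is $-1$ or $-3$, the Weyl reflection in $\alpha$ sends $z_\beta$ to $z_\beta z_\alpha$. Invariance of $\sigma$ gives the claim.

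If $\langle\alpha,\beta^\vee\rangle=-2$, the two roots generate an image of $Sp(4)$ in which $\alpha$ is long. In its $SU(2)\times SU(2)$ subgroup, $z_\alpha=(-1,1)$ is conjugate to $(1,-1)$. If $\sigma(z_\alpha)=-1$, then

$$\chi_w(1,1)-\chi_w(-1,1)-\chi_w(1,-1)+\chi_w(-1,-1)=8 .$$

The left side is four times the virtual dimension of the part of $w$ with both spins half-integer. Every such representation has dimension divisible by four, so the left side is a multiple of $16$. This contradiction proves the claim.

Since $\sigma(\Omega)=-1$, the element $\Omega$ must involve $z_\alpha$ for an isolated node. That node is an $SU(2)$ factor onto which $SU(2)_L$ projects nontrivially, which proves statement II.

For $G'=Sp(4)$, the hypothesis must therefore fail somewhere on $\mathcal E=\{\pm1,\pm\Omega\}$. The background $\Omega$ is gauge equivalent to $1$, and $-\Omega$ to $-1$. Additional massless fermions thus appear at $U=-1$, which is the point $\theta=2\pi$ on the Higgs axis.

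## B. Mass Determinants

For the transverse vectors, put the gauge couplings in the kinetic terms and write $\mathcal A_\pm=W_\pm^aT_L^a+B_\pm T_R^3$. The quadratic form of the central fields is independent of $U$. Integrating them out gives

$$2\mathcal L_E=\sum_\pm\left(a_WW_\pm^2+a_BB_\pm^2\right)-2b_m\,\mathcal A_+\!\cdot\mathrm{Ad}_U\mathcal A_--2b_s\,W_+\!\cdot W_--2b_XB_+B_- , \tag{B.1}$$

$$b_i=\frac{f_i^2}{2}\frac{M_i^2}{x+M_i^2},\qquad a_W=\frac x{g_e^2}+\sum_{i=m,s}(f_i^2-b_i),\qquad a_B=\frac x{g_e'^2}+\sum_{i=m,X}(f_i^2-b_i).$$

Let $D^a=W^a-\delta^{a3}B$. On the Higgs axis,

$$\mathcal A_+\!\cdot\mathrm{Ad}_U\mathcal A_-=\mathcal A_+\!\cdot\mathcal A_--\sin^2(\theta/2)\,D_+\!\cdot D_- .$$

The even and odd combinations separate:

$$2\mathcal L_E^{e}=\Pi_W^eW^2+\Pi_B^eB^2+\Pi_hD^2,\qquad 2\mathcal L_E^{o}=\Pi_W^oW^2+\Pi_B^oB^2-\Pi_hD^2 . \tag{B.2}$$

Inserting these in $\frac32\int\frac{d^4p}{(2\pi)^4}\ln\det$ gives (3.7). The $U$-dependent entries of (B.1) are $O(1/x)$ and connect opposite ends, while the diagonal entries are $O(x)$. The integral therefore converges for every $U$.

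In (3.3), the right-handed component of each messenger couples to one end and its left-handed component to the other. Integrating it out gives the $U$-independent factors $Z_{L,R}$ and the mass term

$$\frac{\Delta_L\Delta_RM}{x+M^2}\left(\bar q_+P_qUe_5\,u_--\bar q_-P_qU^{-1}e_5\,u_+\right), \tag{B.3}$$

up to an overall sign. On the Higgs axis $P_qU^{-1}e_5=-P_qUe_5$, and this vector has norm $\sin\theta/\sqrt2$. The even and odd fields thus have masses $\pm\mathfrak m$. The mirrors add $\mu_q^2/x$ and $\mu_u^2/x$ to the odd kinetic factors. Each Dirac fermion contributes $-2\int\frac{d^4p}{(2\pi)^4}\ln\det$, which gives (3.8). For general $U$ and general flavor matrices, (B.3) is still $O(1/x)$, so the potential still converges.

For (3.5), form $x+\mathcal M\mathcal M^\dagger$ on the left-handed fields and eliminate the central ones, whose block is independent of $U$. The remaining diagonal blocks are the denominator of $u_1$ times the identity. The off-diagonal block is the numerator of $u_1$ times $\Gamma=P_+UP_-^\dagger$. The $U$-dependent factor of the determinant is therefore $\det(1-u_1^2\,\Gamma^\dagger\Gamma)$.

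In the $\mathbf{14}$, the rotated singlet is $(5nn^T-1)/\sqrt{20}$ with $n=Ue_5$. Its $(\mathbf 3,\mathbf 3)$ component has squared norm $\frac{15}{16}(1-n_5^2)^2$. The two copies give $V_4$, with $\sin^2\theta$ replaced by $1-n_5^2$ for general $U$.

In the mass sector, the singlets triple the $\Delta^2$ term on the diagonal and replace $\Gamma=U_{33}$ by $U_{33}-2$. This gives $V_2$.

## C. Goldstone Masses and the Vacuum

At $U=1$, invariance under $H$ makes the scalar mass matrix diagonal in the doublet, the triplet, $\phi^\pm$ and $\phi^0$. The quartic sector contributes to none of these masses. The Yukawa sectors contribute only to the doublet mass, since (B.3) vanishes when the doublet does.

For the gauge loops we use (B.1). An $SU(2)_L$ rotation by $\omega$ gives two factors $a_W^2-|b_me^{i\omega}+b_s|^2$ in the determinant. These increase at order $\omega^2$ because $b_mb_s>0$, so the triplet has positive mass squared. A rotation along $\phi^\pm$ gives the factor $a_B^2-(b_m\cos\omega+b_X)^2$, which also increases. The determinant does not depend on $\phi^0$.

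The potential $V_2$ increases with $|2-U_{33}|$. For $U=e^{i\Theta}$,

$$|2-U_{33}|\ge2-\operatorname{Re}U_{33}=1+\tfrac12|\Theta e_3|^2+O(\Theta^4).$$

So $V_2$ gives positive mass squared to the doublet, $\phi^\pm$ and $\phi^0$, and none to the triplet. All the $T$-odd masses squared are therefore positive at $U=1$.

Multiplying all dimensionful parameters of the mass sector by $\kappa$ multiplies $V_2$ by $\kappa^4$. If the other contributions to the Higgs mass parameter $m_0^2$ have a negative sum, then $m_0^2$ crosses zero at some $\kappa>0$. On the Higgs axis,

$$V=\text{const}+\frac{m_0^2}2h^2+\frac{h^4}4\left(\lambda_0+\delta\lambda+c\ln\frac{f^2}{h^2}\right)+O(h^6\ln h).$$

The logarithm comes from the standard model fields, with $c$ given in (3.11) when light Yukawa couplings are neglected. Since $c>0$, a minimum emerges continuously from $h=0$ as $m_0^2$ becomes negative. Eliminating $m_0^2$ from $V''$ with $V'=0$ gives (3.11).

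At this point, $T$-invariance makes the gradient along odd directions vanish, together with all mixed even–odd second derivatives. The potential is twice continuously differentiable, its only non-analytic terms being of the form $m^4\ln m^2$. The odd mass matrix therefore remains positive for small $h$. The other three even directions are gauge directions, so the minimum is strict up to gauge transformations.
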